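# On the Exact Succinctness and Recognisability of Alternating Good-for-Games Automata

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove that every alternating good-for-games (GFG) parity automaton has an equivalent consistent layered automaton with no more states, as conjectured by Casares, Löding and Walukiewicz. This settles both the cost of determinising GFG parity automata and the complexity of recognising them. An alternating GFG parity automaton with $n\ge2$ states has an equivalent deterministic one with at most $2^n-2$ states and the same priorities, and this bound is attained for every $n$. Deciding whether a parity automaton, alternating or nondeterministic, is GFG is NP-complete; the previous upper bound was PSPACE. We also show that alternating GFG automata with Rabin, Streett or Muller conditions can be determinised at single-exponential cost.

**Keywords:** good for games, history-determinism, alternation, layered automata

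## 1 Introduction

*Good-for-games* (GFG) automata were proposed by Henzinger and Piterman [HP06] as a substitute for deterministic automata in synthesis. Colcombet [Col09] arrived at the same idea, under the name *history-determinism*, while studying cost functions. An automaton is GFG if its choices can be made correctly while the input is still being read. Such automata compose with games as deterministic ones do, yet they can be exponentially smaller [KS15].

The nondeterministic Büchi and coBüchi cases have been studied in depth, with results on recognition [KS15, BK18], determinisation [KS15, AJP24], minimisation [AK22] and succinctness [CPT26].

In an alternating GFG automaton, both disjunctions and conjunctions can be resolved online. Building on Boker and Lehtinen [BL19], Boker, Kuperberg, Lehtinen and Skrzypczak [BKLS20] gave a single-exponential determinisation of alternating GFG parity automata and an EXPTIME algorithm for recognising them. Together with later work, this gives the following picture.

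- Determinising an alternating GFG parity automaton with $n$ states costs between $2^{\Omega(n)}$ [KS15] and $2^{O(n\log n)}$ [BKLS20] states.
- Deciding GFGness of parity automata is NP-hard [Pra24]. By the 2-token theorem of Lehtinen and Prakash [LP25], it is in PSPACE, and in PTIME for each fixed index.
- Every $\omega$-regular language has a canonical *layered automaton*, which is an alternating GFG parity automaton of a special shape. Casares, Löding and Walukiewicz [CLW26] proved this and conjectured that no alternating GFG parity automaton for the language is smaller.

We prove this conjecture and use it to close the other two gaps.

### Contributions

**Minimal alternating GFG automata.** An alternating GFG parity automaton with $n$ states has an equivalent consistent layered automaton with at most $n$ states (Theorem 4). The closest earlier results concern nondeterministic GFG automata: the minimality theorem for coBüchi automata [AK22], and the optimality of Zielonka trees for Muller languages [CCFL24].

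Our proof borrows two ideas. One is the removal of replaceable memory states from a GFG strategy [BKS17]. The other is the Fischer cover from symbolic dynamics [Fis75]. We apply them to the strategies of both players together.

**Succinctness of alternating GFG automata.** For every $n\ge 2$, the worst-case cost of determinising an alternating GFG parity automaton with $n$ states is exactly $2^n-2$ (Theorems 9 and 10). The upper bound preserves the priorities. The lower bound uses three letters and holds even against nondeterministic automata.

Both [BL19] and [BKLS20] ask whether stronger acceptance conditions allow a doubly exponential gap. They do not: with $n$ states and any Muller condition on $k$ colours, $2^{O(k(n+\log k))}$ deterministic states suffice (Theorem 11).

**Recognising GFG automata.** GFGness is NP-complete for alternating and for nondeterministic parity automata, with the index part of the input (Theorem 12). Hardness is due to Prakash [Pra24]. We prove membership in NP, without using token games.

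**Roadmap.** After the preliminaries, Section 3 turns GFG automata into layered ones. Section 4 treats determinisation and Section 5 recognition. The longer proofs are outlined in the text and given in full in the appendix.

## 2 Preliminaries

**Words and automata.** An *alternating automaton* $\mathcal A$ has an alphabet $\Sigma$, a finite set $Q$ of states, an initial state, a finite set $\Gamma$ of labels, and a transition function $\delta\colon Q\times\Sigma\to\mathsf B^+(\Gamma\times Q)$. Here $\mathsf B^+$ denotes positive Boolean formulas without constants; constants can be replaced by sink states. A *transition* is a tuple $(q,a,\gamma,q')$ such that $(\gamma,q')$ occurs in $\delta(q,a)$. The automaton is *nondeterministic* if it uses only disjunctions, *universal* if it uses only conjunctions, and *deterministic* if it uses neither. We write $\mathcal A^q$ for $\mathcal A$ started in $q$.

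**Acceptance conditions.** For a *parity* condition, $\Gamma$ is an interval of natural numbers, called priorities, and $|\Gamma|$ is the *index*. An infinite path is accepting if the highest priority occurring infinitely often is even. Büchi conditions have $\Gamma=\{1,2\}$.

For a *Muller condition on $k$ colours*, labels are subsets of $[1,k]$, and acceptance is an arbitrary function of the set of colours seen infinitely often. This covers Emerson–Lei conditions, and Rabin and Streett conditions with two colours per pair.

**Games and strategies.** In the *one-step game* on $\delta(q,a)$, Eve resolves disjunctions and Adam resolves conjunctions, which produces a transition. Playing these games along a word produces a path. The word belongs to $L(\mathcal A)$ if Eve can force this path to be accepting. The language $L(\mathcal A)$ is $\omega$-regular. The *dual* $\overline{\mathcal A}$ exchanges the connectives and complements the acceptance condition.

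We use two classical facts about games on finite arenas. With an $\omega$-regular winning condition, the winner has a finite-memory winning strategy [BL69]. If Eve wins with a Rabin condition, such as a disjunction of parity conditions, then she has a positional winning strategy [Kla94].

**Graphs.** Graphs are finite and directed, their edges are labelled by letters, and parallel edges are allowed. In a *deterministic* graph, each vertex has at most one outgoing edge per letter. We then write $v\cdot u$ for the vertex reached from $v$ on the word $u$, and call $u$ *readable* from $v$ if this vertex exists.

A *strongly connected* graph is required to have an edge. A *bottom SCC* is a strongly connected component that no edge leaves. A *morphism* maps vertices to vertices and edges to edges, preserving endpoints and letters. The image of a path is its *projection*, and the path is a *lift* of that image. A set of infinite paths is *prefix-independent* if removing a finite prefix never affects membership.

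## 3 Good-for-Games Alternating Automata

Suppose that the letters arrive one at a time, and that each is followed by its one-step game. A strategy may depend on all letters and moves so far.

**Definition 1 (GFG automata [BL19]).** Let $L\subseteq\Sigma^\omega$. An *$L$-resolver for Eve* is a strategy under which every path on a word in $L$ is accepting. An *$L$-resolver for Adam* is a strategy under which every path on a word outside $L$ is rejecting. The automaton $\mathcal A$ is *GFG* if both players have $L(\mathcal A)$-resolvers.

The $L(\mathcal A)$-resolvers are the winning strategies of the letter games in [BL19, BKLS20]. If both players have $L$-resolvers for some $L$, then $L=L(\mathcal A)$ and $\mathcal A$ is GFG.

### 3.1 Layered Automata

**Definition 2 (Layered automata [CLW26]).** A *layered automaton* $\mathcal H$ consists of deterministic graphs $G_0,\dots,G_h$, called layers, morphisms $G_{i+1}\to G_i$, an initial vertex $r_0\in G_0$, and a number $d\ge h$. In $G_0$, every word is readable from every vertex, and every vertex is reachable from $r_0$. Vertices of $G_i$ have *depth* $i$ and *priority* $d-i$.

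The morphisms arrange the vertices in a forest whose roots are the vertices of $G_0$. We speak of parents, children and leaves accordingly, and count a vertex among its own ancestors.

A *thread* of a word $w=w_0w_1\cdots$ is an infinite path in one layer that, for some $t$, is labelled $w_tw_{t+1}\cdots$ and starts in the tree with root $r_0\cdot w_0\cdots w_{t-1}$. It is *maximal* if none of its suffixes lifts to the next layer. Every word has a maximal thread, for instance a deepest one.

We call $\mathcal H$ *consistent* if, for each word, the priorities of all its maximal threads have the same parity. In that case $L(\mathcal H)$ consists of the words for which this parity is even.

A layered automaton represents an alternating parity automaton $[\![\mathcal H]\!]$ whose states are the leaves. The initial state is a fixed leaf below $r_0$. Given a leaf $\ell$ and a letter $a$, let $v$ be the deepest ancestor of $\ell$ from which $a$ is readable. The transition has the priority of $v$ and leads to a leaf below $v\cdot a$. Eve chooses this leaf if the priority is odd, and Adam chooses it otherwise.

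In [CLW26], priorities are ordered the other way and roots have odd priority. This makes no difference here, since duplicating the top layer changes the parity of the roots and preserves both the language and the number of leaves.

**Proposition 3 ([CLW26]).** *If $\mathcal H$ is consistent, then $[\![\mathcal H]\!]$ is GFG and recognises $L(\mathcal H)$. Consistency is decidable in polynomial time.*

For completeness, Appendix A.1 gives a proof.

### 3.2 Alternating GFG vs. Layered Automata

**Theorem 4.** *Let $\mathcal A$ be an alternating GFG parity automaton with $n$ states and priorities $\Gamma$. There is a consistent layered automaton for $L(\mathcal A)$ with at most $n$ leaves and with priorities in $\Gamma$.*

The canonical automaton of [CLW26] is minimal among consistent layered automata, and is computable in polynomial time from a deterministic parity automaton. Their conjecture follows.

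**Corollary 5.** *The canonical layered automaton of an $\omega$-regular language represents an automaton with the fewest states among all alternating GFG parity automata for that language.*

To prove Theorem 4, we build the layers one at a time. Each layer comes with a record of the strategies of both players, which we now define.

An *$\mathcal A$-graph over* a deterministic graph $G$ is a graph in which every node has a *type* $(q,v)$, with $q\in Q$ and $v\in G$. An $a$-edge from type $(q,v)$ to type $(q',v')$ must satisfy $v'=v\cdot a$, and it carries a transition $(q,a,\gamma,q')$ of $\mathcal A$. Thus an infinite path projects to $G$, and is either accepting or rejecting. Two edges are *twins* if they have the same source type and carry the same transition.

**Definition 6 (Duels).** Let $W$ be a prefix-independent set of infinite paths of $G$. A *duel* over $(G,W)$ is a pair $(E,F)$ of $\mathcal A$-graphs over $G$ such that:

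- **(D1)** $E$ and $F$ have the same set of types, and every vertex of $G$ occurs in one of these types.
- **(D2)** If $e\in E$ and $f\in F$ both have type $(q,v)$, and $a$ is readable from $v$, then some $a$-edge leaving $e$ has a twin leaving $f$.
- **(D3)** Every infinite path of $E$ whose projection is in $W$ is accepting. Every infinite path of $F$ whose projection is outside $W$ is rejecting.

The duel is *faithful* if no state occurs in two different types.

Let $G_0$ be the graph of the finitely many residuals $u^{-1}L(\mathcal A)$, with $r\cdot a=a^{-1}r$ and $r_0=L(\mathcal A)$. Let $W_0$ consist of the infinite paths whose label belongs to their first vertex. This set is prefix-independent.

**Lemma 7.** *Every alternating GFG parity or Muller automaton has a faithful duel over $(G_0,W_0)$.*

*Proof.* Fix finite-memory resolvers $\sigma$ for Eve and $\tau$ for Adam. The nodes of $E$ are the triples $(q,m,r)$ that occur between rounds of plays consistent with $\sigma$, where $m$ is the memory state and $r$ is the residual of the word read. Such a node has type $(q,r)$. The edges are the rounds consistent with $\sigma$. Define $F$ in the same way from $\tau$. Then (D3) holds.

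Playing $\sigma$ against $\tau$ for one round gives (D2). Starting from the initial nodes, it follows that every residual occurs in a type common to $E$ and $F$. Delete all nodes whose type is not common to both graphs. This gives (D1), and preserves (D2) because twins have the same target type.

If $(q,r)$ is a type of $E$, then $\sigma$ witnesses $r\subseteq L(\mathcal A^q)$. If it is a type of $F$, then $\tau$ witnesses $L(\mathcal A^q)\subseteq r$. So in a common type, $q$ determines $r$. ∎

The next lemma produces one further layer. Its last item is needed only in Section 4.3.

**Lemma 8.** *Let $(E,F)$ be a faithful duel of a parity automaton over $(G,W)$, with all priorities at most $p$. Call an infinite path of $G$ **deviant** if $p$ is even and the path is outside $W$, or if $p$ is odd and the path is in $W$.*

*There are a possibly empty disjoint union $G'$ of strongly connected deterministic graphs, a morphism $\pi\colon G'\to G$, and a faithful duel over $(G',\pi^{-1}W)$, such that:*

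1. *Every deviant path has a suffix that lifts to $G'$.*
2. *The new duel has all priorities at most $p-1$.*
3. *If $(q,c)$ is a type of the new duel, then $(q,\pi(c))$ is a type of $(E,F)$.*
4. *In each component $C$ of $G'$, distinct vertices with the same image have different sets of readable words. Moreover, there is a finite path $z$ of $G$ that lifts to $C$, with all its lifts to $C$ ending in the same vertex, such that an infinite path containing $z$ infinitely often is deviant exactly when it has a suffix that lifts to $C$.*

*Proof sketch.* Say $p$ is even. By merging nodes, we ensure that between any two distinct nodes of $E$ with the same state there is a path whose highest priority is odd.

We then consider the strongly connected subgraphs of $E$ whose highest priority is odd, and the sets of finite paths of $G$ that lift to them. The components of $G'$ are the Fischer covers of the maximal such sets. On each cover, a bottom SCC of Adam's graph yields a duel without priority $p$.

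If one state served two different vertices of $G'$, the connecting paths would let us enlarge a maximal set. Hence the new duel is faithful. The full proof is in Appendix A.2. ∎

*Proof of Theorem 4.* Let $d=\max\Gamma$. Start from Lemma 7 and apply Lemma 8 with $p=d,d-1,\dots$. This gives graphs $G_i$ and faithful duels over $(G_i,W_i)$ with priorities at most $d-i$, where $W_i$ is the preimage of $W_0$. A nonempty $G_i$ has an edge, and hence so does its duel, which forces $d-i\in\Gamma$. The nonempty graphs $G_i$ therefore form a layered automaton $\mathcal H$ with priorities in $\Gamma$.

A thread of $w$ at depth $i$ is in $W_i$ exactly when $w\in L(\mathcal A)$. By item 1, a maximal thread is not deviant, so its priority is even exactly when $w\in L(\mathcal A)$. Thus $\mathcal H$ is consistent and recognises $L(\mathcal A)$.

For a vertex $v$, let $P(v)$ be the set of states $q$ such that $(q,v)$ is a type of the duel on the layer of $v$. It is nonempty by (D1). Distinct vertices of one layer have disjoint sets, by faithfulness. The set of a child is contained in that of its parent, by item 3. Hence the leaves have pairwise disjoint nonempty sets, and there are at most $n$ of them. ∎

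## 4 Determinisation of Alternating GFG Automata

By Theorem 4, it suffices to determinise layered automata. We first do this with a nested form of the breakpoint construction [MH84], then show that the result is optimal, and finally turn to stronger acceptance conditions.

### 4.1 A Subset Construction for Parity Automata

**Theorem 9.** *An alternating GFG parity automaton with $n\ge2$ states and priorities $\Gamma$ has an equivalent deterministic parity automaton with at most $2^n-2$ states and priorities in $\Gamma$.*

*Proof.* Take $\mathcal H$ from Theorem 4. A *crown* is the set of all ancestors of a nonempty set of leaves with a common root. There are at most $2^n-1$ crowns. They are the states of the deterministic automaton, which starts in a crown containing $r_0$.

For a crown $T$ and a letter $a$, let $T\cdot a$ be the set of $a$-successors of vertices of $T$. It contains one root and is closed under parents. A *tip* is a vertex of $T\cdot a$ with no child in $T\cdot a$. On reading $a$, the automaton emits the highest priority of a tip and moves to a crown $T'$, fixed in advance, such that:

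- $T'$ consists of $T\cdot a$ and some proper descendants of tips;
- $T'$ contains every child of a tip that has an incoming $a$-edge.

One such choice, which we take by default, is to add all descendants of all tips.

*Correctness.* Let $d-i$ be the highest priority emitted infinitely often on $w$. From some time on, no tip has depth less than $i$, so no vertex of depth $i$ is added to $T\cdot a$. The number of vertices of depth $i$ in the crown is then eventually constant, and these vertices follow finitely many threads of $w$. One of these threads is at a tip infinitely often.

Suppose that a suffix of this thread lifts to the next layer. At a later tip, the current vertex of the lift is put into the crown. The lift then stays in the crown, so the thread is never at a tip again, a contradiction. The thread is therefore maximal, and $d-i$ is even exactly when $w\in L(\mathcal H)$.

*Counting.* With one leaf there is one crown. With several roots, the set of all leaves does not define a crown, so there are at most $2^n-2$ crowns. In the remaining case, let $j\geq1$ be the least depth with at least two vertices. The vertices of smaller depth form a chain, and every crown meets depth $j$.

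We use only crowns that miss some vertex of depth $j$, which excludes the full crown. Choose the initial crown in this way. If $T\cdot a$ meets depth $j$, then no tip has smaller depth, so $T'$ has no more vertices of depth $j$ than $T$. Otherwise, some vertex of depth $j$ has no outgoing $a$-edge, so some vertex $y$ of depth $j$ has no incoming $a$-edge. In this case, let $T'$ consist of all vertices except $y$ and its descendants. This choice meets both requirements. ∎

### 4.2 A Matching Lower Bound

We use a variant of the permutation languages of [KS15]. Consider the deterministic graph on $[1,n]$ in which the letters $a$ and $b$ act as two generators of the symmetric group. A third letter $\#$ fixes $2,\dots,n$ and is not readable from $1$. Let $K_n$ consist of the infinite words none of whose suffixes labels an infinite path of this graph.

Place the graph below a single root of priority $2$. The resulting layered automaton is consistent and recognises $K_n$. By Proposition 3, $K_n$ has a universal GFG Büchi automaton with $n$ states.

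**Theorem 10.** *For $n\ge2$, every nondeterministic parity automaton for $K_n$ has at least $2^n-2$ states.*

*Proof sketch.* We find an accepting cycle through distinct clusters of states, where all permutations can be read inside each cluster. Along repetitions of the cycle, the set of points that can still be reached shrinks from $[1,n]$ to the empty set, and so takes every size. The sets seen at one cluster form a chain that is fixed by the loops of that cluster. A coset count then charges $\binom nk$ states to each size $k\in[1,n-1]$. See Appendix B.1. ∎

By Theorems 9 and 10 and duality, $2^n-2$ is the exact worst-case cost of translating alternating GFG parity automata into deterministic, nondeterministic or universal parity automata. This holds whether or not the target is required to be GFG.

### 4.3 Single-Exponential Determinisation Beyond Parity

**Theorem 11.** *An alternating GFG automaton with $n$ states and a Muller condition on $k$ colours has an equivalent deterministic parity automaton with at most $n\cdot k!\cdot2^{n(2k+1)}$ states.*

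*Proof sketch.* After conversion to parity, Theorem 4 gives a layered automaton with at most $n\cdot k!$ leaves and $2k+2$ layers. Theorem 9 would now be doubly exponential. However, a vertex has at most $n$ children in each component of the next layer. Otherwise, we could build an accepting and a rejecting path that use the same transitions infinitely often. It therefore suffices to follow one branch, trying the components of each layer in turn and storing a subset of at most $n$ vertices per layer. See Appendix B.2. ∎

## 5 Deciding GFGness of Alternating Automata

We now use the layered automaton of Theorem 4 as a certificate of GFGness.

**Theorem 12.** *Deciding GFGness is NP-complete, both for alternating and for nondeterministic parity automata.*

As Kuperberg and Skrzypczak do for coBüchi automata [KS15], we compare the input by simulation with an automaton known to be GFG.

**Definition 13.** In each round of the game $\mathrm{Sim}(\mathcal B,\mathcal A)$, starting from the two initial states:

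- Adam chooses a letter;
- the one-step game of $\mathcal B$ is played, with Adam resolving disjunctions and Eve conjunctions;
- the one-step game of $\mathcal A$ is played, with the usual roles.

Eve wins if the path of $\mathcal B$ is rejecting or the path of $\mathcal A$ is accepting.

**Lemma 14.** *If $\mathcal B$ is GFG, then Eve wins $\mathrm{Sim}(\mathcal B,\mathcal A)$ exactly when she has an $L(\mathcal B)$-resolver in $\mathcal A$.*

*Proof.* Given such a resolver, she follows it in $\mathcal A$, and follows Adam's resolver in $\mathcal B$. On words in $L(\mathcal B)$ the path of $\mathcal A$ is accepting. On other words the path of $\mathcal B$ is rejecting.

Conversely, given a winning strategy, she simulates a play of the game in which the disjunctions of $\mathcal B$ follow her resolver for $\mathcal B$. On a word in $L(\mathcal B)$, the simulated path of $\mathcal B$ is accepting, and hence so is the path of $\mathcal A$. ∎

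*Proof of Theorem 12.* GFGness is NP-hard already for nondeterministic parity automata [Pra24].

For membership, let $\mathcal A$ be alternating with $n$ states. After the usual compression of unused priorities, $|\Gamma|$ is linear in the input size. The algorithm proceeds as follows.

1. Guess a layered automaton $\mathcal H$ with at most $n$ leaves and priorities in $\Gamma$. It has at most $n|\Gamma|$ vertices.
2. Check that $\mathcal H$ is consistent, and construct $\mathcal B=[\![\mathcal H]\!]$.
3. Guess positional strategies for Eve in $\mathrm{Sim}(\mathcal B,\mathcal A)$ and $\mathrm{Sim}(\overline{\mathcal B},\overline{\mathcal A})$, and check that both are winning.

Step 2 takes polynomial time by Proposition 3. The arenas in step 3 have polynomial size. A positional strategy loses exactly when its reachable graph has a closed walk whose highest priority is some even $i$ in the first automaton and some odd $j$ in the second. For each pair $(i,j)$, this is tested by deleting the edges with higher priorities and looking for an SCC that contains both.

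If the algorithm accepts, then $\mathcal B$ and $\overline{\mathcal B}$ are GFG. By Lemma 14, both players have $L(\mathcal B)$-resolvers in $\mathcal A$, so $\mathcal A$ is GFG.

Conversely, if $\mathcal A$ is GFG, take $\mathcal H$ from Theorem 4. Eve wins both games by Lemma 14. Her winning conditions are disjunctions of parity conditions, so she wins positionally. ∎

## 6 Conclusions

Layered automata are as succinct as arbitrary alternating GFG parity automata. This gives the exact determinisation bound $2^n-2$, places GFGness in NP, and leads to single-exponential determinisation for all Muller conditions.

Our argument needs a resolver for each player. It therefore does not answer the question from [BKLS20] of whether automata in which only Eve has a resolver can be doubly exponentially smaller than deterministic ones. We also do not know whether the dependence on $k$ in Theorem 11 is optimal.

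## References

- [AJP24] R. Acharya, M. Jurdziński, K. Prakash. Lookahead games and efficient determinisation of history-deterministic Büchi automata. ICALP 2024.
- [AK22] B. Abu Radi, O. Kupferman. Minimization and canonization of GFG transition-based automata. *Log. Methods Comput. Sci.* 18(3), 2022.
- [BK18] M. Bagnol, D. Kuperberg. Büchi good-for-games automata are efficiently recognizable. FSTTCS 2018.
- [BKLS20] U. Boker, D. Kuperberg, K. Lehtinen, M. Skrzypczak. On succinctness and recognisability of alternating good-for-games automata. arXiv:2002.07278, 2020.
- [BKS17] U. Boker, O. Kupferman, M. Skrzypczak. How deterministic are good-for-games automata? FSTTCS 2017.
- [BL19] U. Boker, K. Lehtinen. Good for games automata: from nondeterminism to alternation. CONCUR 2019.
- [BL69] J. R. Büchi, L. H. Landweber. Solving sequential conditions by finite-state strategies. *Trans. Amer. Math. Soc.* 138, 1969.
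- [CCFL24] A. Casares, T. Colcombet, N. Fijalkow, K. Lehtinen. From Muller to parity and Rabin automata: optimal transformations preserving (history) determinism. *TheoretiCS* 3, 2024.
- [CLW26] A. Casares, C. Löding, I. Walukiewicz. Layered automata: a canonical model for automata over infinite words. arXiv:2601.15940, 2026.
- [Col09] T. Colcombet. The theory of stabilisation monoids and regular cost functions. ICALP 2009.
- [CPT26] A. Casares, K. Prakash, K. S. Thejaswini. History-deterministic Büchi automata are succinct. arXiv:2603.05380, 2026.
- [Fis75] R. Fischer. Sofic systems and graphs. *Monatsh. Math.* 80, 1975.
- [GH82] Y. Gurevich, L. Harrington. Trees, automata, and games. STOC 1982.
- [HP06] T. A. Henzinger, N. Piterman. Solving games without determinization. CSL 2006.
- [Kla94] N. Klarlund. Progress measures, immediate determinacy, and a subset construction for tree automata. *Ann. Pure Appl. Logic* 69, 1994.
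- [KS15] D. Kuperberg, M. Skrzypczak. On determinisation of good-for-games automata. ICALP 2015.
- [LP25] K. Lehtinen, K. Prakash. The 2-token theorem: recognising history-deterministic parity automata efficiently. STOC 2025; arXiv:2503.24244.
- [MH84] S. Miyano, T. Hayashi. Alternating finite automata on ω-words. *Theoret. Comput. Sci.* 32, 1984.
- [Pra24] K. Prakash. Checking history-determinism is NP-hard for parity automata. FoSSaCS 2024; arXiv:2310.13498.

# Appendix

## A Appendix of Section 3

### A.1 Proof of Proposition 3

**Resolvers.** We use the longest-suffix strategy of [KS15, CLW26]. The *age* of a vertex is the length of the longest suffix of the input so far that labels a path ending in that vertex. When Eve must choose a leaf below $v\cdot a$, she descends from $v\cdot a$, always to a child of greatest age.

Consider a resulting path on $w$ whose highest recurring priority $d-i$ is odd. From some time on, the current leaves have ancestors of depth $i$, and these form a thread $\theta$. Suppose that $\theta$ lifts to the next layer from time $t$ on. The layers are finite and deterministic, so there is $t'>t$ such that every path labelled $w_t\cdots w_{t'-1}$ extends along all the rest of $w$.

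At a transition of priority $d-i$ after time $t'$, Eve descends from $\theta$ to a child at least as old as the vertex of the lift. By the choice of $t'$, the rest of $w$ is readable from this child. Then priority $d-i$ never occurs again, a contradiction.

So $\theta$ is maximal and $w\notin L(\mathcal H)$. Eve's strategy is thus an $L(\mathcal H)$-resolver. The argument for Adam is symmetric.

**Consistency.** Call a nonempty word $u$ a *common loop* of $v,v'$ if $v\cdot u=v$ and $v'\cdot u=v'$. We claim that $\mathcal H$ is inconsistent exactly when two vertices with the same root and priorities of opposite parity have a common loop that is readable from none of their children.

Given such a loop $u$, and a word $u_0$ leading from $r_0$ to their root, both vertices start maximal threads of $u_0u^\omega$. Conversely, take two maximal threads of one word with opposite parities. Some pair $(v,v')$ is visited by them simultaneously infinitely often. After one such visit, the rest of the word is not readable from any child of $v$ or $v'$. A sufficiently late further visit gives the required loop.

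A common loop maps children to children wherever it is defined, so the children can be eliminated one after another. It therefore suffices to check that a common loop exists, and that for each child some common loop is not readable from it. These are reachability questions in products of at most three layers, with a sink added for undefined moves. ∎

### A.2 Proof of Lemma 8

We assume that $p$ is even. The odd case follows by dualising the automaton, exchanging $E$ and $F$, and complementing $W$. A nonempty finite path, or a strongly connected graph, is *odd* if its highest priority is odd.

**Products.** Let $\pi\colon C\to G$ be a morphism of deterministic graphs. The graph $E\times C$ has a node $(e,c)$, of type $(q,c)$, whenever $e$ has type $(q,\pi(c))$. Its edges are the pairs of edges with the same letter. The pair $(E\times C,F\times C)$ is a duel over $(C,\pi^{-1}W)$, though it need not be faithful.

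The *joint graph* $J(C)$ has a node $(e,f,c)$ whenever $e\in E$ and $f\in F$ have the same type $(q,\pi(c))$. Its edges follow a pair of twins together with the edge of $C$ that has their letter. By (D3), an infinite path of $J(C)$ is accepting exactly when its projection to $G$ is in $W$.

A graph over $C$ is *complete* if each path of $C$ lifts from every node over its first vertex. By (D1) and (D2), the joint graph and both graphs of any duel over $C$ are complete. If $C$ is strongly connected, then a bottom SCC of a complete graph is complete and has a node over every vertex of $C$.

**Step 1: Normalisation.** Apply the following two operations for as long as possible.

- Delete an edge of $F$ that has no twin in $E$.
- If $e\ne e'$ are nodes of $E$ with the same type, and there is no odd path from $e'$ to $e$, redirect all edges entering $e$ to $e'$ and delete $e$.

Both operations preserve the set of types and (D2), and the first clearly preserves (D3).

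For the second, consider an infinite path of the new graph. If it uses finitely many redirected edges, then it has a suffix in the old graph, and (D3) follows by prefix-independence. Otherwise, a suffix splits into segments that each carry the transitions of an old path from $e'$ to $e$. Every segment has an even highest priority, so the path is accepting.

The process terminates. Afterwards, every edge of $F$ has a twin in $E$. Moreover, by faithfulness, there is an odd path from any node of $E$ to any other node with the same state.

**Claim 15.** *Let $U$ be a set of transitions carried by edges of $F$, and suppose that $U$ forms an odd strongly connected graph on states. Then one odd strongly connected subgraph of $E$ contains all nodes whose state occurs in $U$ and all edges that carry a transition of $U$.*

*Proof.* Take these nodes and edges. For each ordered pair of distinct such nodes with the same state, add an odd path from the first to the second.

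Every transition of $U$ is carried by an edge of $E$. So any path of $U$ can be followed, using the added paths to move between nodes with the same state. The subgraph is therefore strongly connected. Its highest priority is that of $U$ or of an added path, and hence is odd. ∎

**Step 2: The new layer.** For a subgraph $S$ of $E$, let $\mathrm{Tr}(S)$ be the set of projections to $G$ of its nonempty finite paths. Let $\mathcal X$ be the finite family of inclusion-maximal sets among the sets $\mathrm{Tr}(S)$ with $S$ odd and strongly connected.

Fix $X\in\mathcal X$ and such an $S$ with $X=\mathrm{Tr}(S)$. The set $X$ is closed under nonempty subpaths. For any $x,y\in X$, it contains a path of the form $xuy$.

For $x\in X$, let $\mathrm{Fol}(x)$ be the set of words along which $x$ can be extended within $X$. Let $[x]$ be the pair consisting of the last vertex of $x$ and $\mathrm{Fol}(x)$. There are finitely many such pairs, since $[x]$ is determined by the end nodes of the lifts of $x$ to $S$. The pair $[x]$ determines whether $xa\in X$, and in that case it determines $[xa]$.

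Choose $z_0\in X$ with $\mathrm{Fol}(z_0)$ minimal under inclusion. If $x\in X$ ends with $z_0$, then $\mathrm{Fol}(x)\subseteq\mathrm{Fol}(z_0)$, so $[x]=[z_0]$.

The graph $C=C_X$ has the vertices $[x]$, for $x\in X$ containing $z_0$, and an $a$-edge from $[x]$ to $[xa]$ whenever $xa\in X$. The morphism $\pi$ sends $[x]$ to the last vertex of $x$. Every vertex can reach $[z_0]$ and is reachable from it, so $C$ is strongly connected. This graph is the Fischer cover of $X$, and it has the following properties.

- **(C1)** The words readable from $[x]$ are those of $\mathrm{Fol}(x)$. In particular, a vertex is determined by its image and its readable words.
- **(C2)** If $y\in X$ contains $z_0$, then every lift of $y$ to $C$ ends in $[y]$. Indeed, every lift is at $[z_0]$ after that occurrence of $z_0$.
- **(C3)** A nonempty finite path lifts to $C$ exactly when it is in $X$, since each $x\in X$ is a suffix of some $z_0ux\in X$. An infinite path lifts to $C$ whenever all its finite prefixes do, since $C$ is finite and deterministic.

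Let $G'$ be the disjoint union of the graphs $C_X$ for $X\in\mathcal X$.

By (D1) and (D2), a deviant path has lifts to $E$ and to $F$ that carry the same transitions. By (D3), these lifts are rejecting. The edges used infinitely often by the lift to $E$ thus form an odd strongly connected subgraph. So a suffix of the deviant path has all its finite subpaths in one $X\in\mathcal X$, and it lifts to $C_X$. This proves item 1.

**Step 3: A test path.** Fix $X$, $S$ and $C$ as above.

**Claim 16.** *There is $z_1\in X$, beginning with $z_0$, such that every infinite path of $G$ that lifts to $C$ and contains $z_1$ infinitely often is outside $W$.*

*Proof.* Let $K$ be a bottom SCC of $J(C)$, and let $t$ be an edge of highest priority in $K$.

We construct a closed walk $y$ at $[z_0]$ that has a lift through $t$ from every node of $K$ over $[z_0]$. Start with the empty walk and treat these nodes in turn. Lift the current walk from the next node, extend this lift through $t$ to a node over $[z_0]$, and take its projection to $C$ as the new walk. The lifts from earlier nodes can be extended too, by completeness.

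Put $z_1=z_0\,\pi(y)$. Consider an infinite path of $C$ whose projection contains $z_1$ infinitely often. By (C2) it contains $y$ infinitely often, so it has a lift to $K$ that uses $t$ infinitely often. Its projection to $G$ is therefore in $W$ exactly when the priority of $t$ is even.

It remains to find one such projection outside $W$. Take a closed walk of $S$ that contains a lift of $z_1$ and an edge of highest priority in $S$, and repeat it forever. This path of $E$ is rejecting, so its projection is outside $W$ by (D3). The projection lifts to $C$ by (C3). ∎

Choose $z\in X$ that contains $z_1$ and, for each other $X'\in\mathcal X$, a member of $X\setminus X'$. Then $z$ lifts to $C$ and to no other component. Item 4 now follows from (C1), (C2), item 1 and Claim 16.

**Step 4: A duel on each component.** Let $F^*_X$ be a bottom SCC of $F\times C$. It is complete, so it has a closed walk that contains a lift of $z$ and an edge of highest priority in $F^*_X$. Repeating this walk gives a rejecting path, by Claim 16 and (D3). Hence $F_X^*$ is odd. The transitions it carries form an odd strongly connected graph $U_X$, whose priorities are at most $p-1$.

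Let $E^*_X$ consist of the nodes of $E\times C$ whose types occur in $F^*_X$, together with the edges that have a twin in $F^*_X$. No edge leaves $F^*_X$, so $(E^*_X,F^*_X)$ is a duel over $(C,\pi^{-1}W)$.

Let $E_X$ be a bottom SCC of $E^*_X$. Let $F_X$ be the subgraph of $F^*_X$ induced by the nodes whose types occur in $E_X$. No edge of $E_X^*$ leaves $E_X$, and twins have the same target type, so $(E_X,F_X)$ is again a duel over $(C,\pi^{-1}W)$.

The new duel is the disjoint union of the duels $(E_X,F_X)$. It satisfies items 2 and 3 by construction.

**Step 5: Faithfulness.** Suppose first that $U_X$ and $U_{X'}$ share a state. Their union is then odd and strongly connected. Claim 15 gives an odd strongly connected subgraph $\hat S$ of $E$ that contains the projections to $E$ of both $E^*_X$ and $E^*_{X'}$. These two graphs are complete, so $\mathrm{Tr}(\hat S)\supseteq X\cup X'$. By maximality, $X=X'$. Thus different components use different states.

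Now fix $X$, and let $\hat S$ be given by Claim 15 for $U_X$. As above, it contains the projection of $E_X^*$, and $\mathrm{Tr}(\hat S)=X$ by maximality. Suppose that $(q,c)$ and $(q,c')$ are types of $E_X$. Since $(E,F)$ is faithful, $\pi(c)=\pi(c')$.

Take a node $(e,c)$ of $E_X$ with state $q$. As $E_X$ is complete and strongly connected, it has a path ending in $(e,c)$ whose projection $y$ to $G$ contains $z_0$. By (C2), $c=[y]$. Moreover, $y$ has a lift to $\hat S$ that ends in $e$.

The pair $(e,c')$ is a node of $E^*_X$, because its type $(q,c')$ occurs in $F^*_X$. By completeness, any word $u$ readable from $c'$ labels a path of $E^*_X$ from $(e,c')$, and hence a path of $\hat S$ from $e$. Therefore $yu\in\mathrm{Tr}(\hat S)=X$, which means that $u$ is readable from $c$.

By symmetry, $c$ and $c'$ have the same readable words. So $c=c'$ by (C1), and the new duel is faithful. ∎

## B Appendix of Section 4

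### B.1 Proof of Theorem 10

Let $\mathcal N$ be a nondeterministic parity automaton for $K_n$ with $m$ states. Words act on $[1,n]$ from the right, as partial injections. Choose $y\in\{a,b\}^*$ whose prefixes induce all permutations.

There is a word in $K_n$ of the form
$$y^m u_0\,\#\;y^m u_1\,\#\cdots,\qquad u_i\in\{a,b\}^*.$$
Indeed, $u_i$ can send any chosen point to $1$, so each successive group of $n$ blocks can be made unreadable from every point.

Fix an accepting run on this word. Let $I$ be the set of transitions it uses infinitely often, and let $t\in I$ have the highest priority in $I$. Membership in $K_n$ does not depend on finite prefixes, so:

> $(\ast)$ Every infinite path in $I$ that uses $t$ infinitely often is labelled by a word of $K_n$.

**Clusters.** Let $I_0$ consist of the $a$- and $b$-transitions of $I$. A *cluster* is an SCC of $I_0$ that contains a path labelled $y$. Fix one such path in each cluster, and call its first state the *anchor* of the cluster. Every path of $I_0$ labelled $y^m$ visits a cluster, because it repeats a state at the boundaries of the copies of $y$.

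For an anchor $s$, the closed walks at $s$ in $I_0$ induce a group $\Pi_s$ of permutations. Suppose that two prefixes of the fixed path end in the same state. Appending a common path back to $s$ shows that their permutations lie in the same right coset of $\Pi_s$. Hence the cluster has at least $n!/|\Pi_s|$ states.

**A cycle through distinct clusters.** A *link* is a path in $I$ from an anchor to an anchor that reads at most one $\#$. After inserting detours inside clusters, a suffix of the run becomes an infinite concatenation of links. So some closed sequence of links contains $t$.

Take such a sequence $x_0,\dots,x_{\ell-1}$ with $\ell$ minimal, and let $s_i$ be the first state of $x_i$. These anchors are distinct. Otherwise, the sequence would split into two shorter closed sequences, one of which contains $t$.

Extend $x_i$ and $s_i$ periodically, let links act through their labels, and define
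$$R_0=[1,n],\qquad R_{i+1}=R_i\cdot x_i\cdot\Pi_{s_{i+1}}.$$
The set $R_i$ is invariant under $\Pi_{s_i}$, and $|R_{i+1}|\ge|R_i|-1$. Since $R_\ell\subseteq R_0$, induction also gives $R_{i+\ell}\subseteq R_i$.

Suppose that no $R_i$ is empty. By König's lemma, there are then closed walks $h_i$ at $s_i$ in $I_0$ such that the label of $x_0h_1x_1h_2\cdots$ is readable forever from some point. This contradicts $(\ast)$. So some $R_i$ is empty, and every size in $[1,n-1]$ occurs among the sets $R_i$.

**Counting.** Fix $j<\ell$. The nonempty proper subsets of $[1,n]$ among $R_j,R_{j+\ell},\dots$ form a chain, with sizes $k_1<\dots<k_r$, say. The group $\Pi_{s_j}$ preserves each member of this chain. If $r\geq1$, the cluster of $s_j$ therefore has at least
$$M=\frac{n!}{k_1!\,(k_2-k_1)!\cdots(n-k_r)!}$$
states. A multinomial coefficient with $i$ positive parts is at least $i!$. So for each $i\in[1,r]$,
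$$M\ \ge\ \binom n{k_i}\,i!\,(r+1-i)!\ \ge\ r\binom n{k_i}.$$
Averaging over $i$ gives $M\ge\sum_{i=1}^r\binom n{k_i}$. The clusters are disjoint and every size occurs, so
$$m\ \ge\ \sum_{k=1}^{n-1}\binom nk\ =\ 2^n-2.\qquad∎$$

### B.2 Proof of Theorem 11

**Conversion to parity.** We use the latest appearance record [GH82], which stores an ordering of the $k$ colours. On a label $\gamma$, let $j$ be the last position that holds a colour of $\gamma$, with $j=0$ if $\gamma$ is empty. Emit $2j$ if the first $j$ colours form an accepting set, and $2j+1$ otherwise. Then move the colours of $\gamma$ to the front.

The product of the given automaton $\mathcal A$ with this record is an equivalent parity automaton with $n\cdot k!$ states and priorities in $[0,2k+1]$. It is GFG, using the resolvers of $\mathcal A$. Let $\mathcal H$ be the layered automaton built from it in the proof of Theorem 4.

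A *family* is the set of all children of one vertex that lie in one component of the next layer, provided this set is nonempty.

**Lemma 17.** *Every family has at most $n$ members.*

*Proof.* Suppose that a component $C$ of $G_{i+1}$ contains a larger family. By symmetry, assume that the deviant paths of $G_i$ are those outside $W_i$. Let $z$ be given by item 4 of Lemma 8.

Apply Lemma 7 to the original Muller automaton $\mathcal A$, and take the product with $G_i$. This gives a duel $(E,F)$ of $\mathcal A$ over $(G_i,W_i)$. Let $J=J(C)$ be its joint graph.

We build a path $\rho_E$ of $E$ and a path $\rho_F$ of $F$ in rounds. Each round begins at a node of $J$ whose first two entries are the current endpoints of these paths.

1. Walk to a bottom SCC $K$ of $J$. It has nodes over all members of the family. So it contains nodes $(e,f,c)$ and $(e',f',c')$ with the same state of $\mathcal A$, where $c\ne c'$ belong to the family. By item 4, we may name them so that some word $u$ is readable from $c$ but not from $c'$. Continue in $K$ along a lift of $z$, then through all edges of $K$, and stop at $(e,f,c)$. Append the $E$-part of this whole walk to $\rho_E$ and its $F$-part to $\rho_F$.
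2. Take a walk in $K$ from $(e,f,c)$ to $(e',f',c')$. Append its $E$-part to $\rho_E$, and leave $\rho_F$ unchanged.
3. The triple $(e',f,c)$ is a node of $J$. Follow a path labelled $u$ from it, and append its two parts to $\rho_E$ and $\rho_F$.

The projection of $\rho_F$ lifts to $C$ and contains $z$ infinitely often. By item 4 it is outside $W_i$, so $\rho_F$ is rejecting.

In every round, the projection of $\rho_E$ gains a subpath $yu$, where $y$ begins with $z$ and has a lift to $C$ ending in $c'$. All lifts of $y$ to $C$ end in $c'$, so $yu$ does not lift to $C$. This projection thus contains $z$ infinitely often and has no suffix that lifts to $C$. By item 4 it is in $W_i$, so $\rho_E$ is accepting.

However, step 2 uses only edges already used in step 1. The two paths therefore carry the same set of transitions in each round, and see the same colours infinitely often. This is a contradiction. ∎

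**The deterministic automaton.** Fix a cyclic order on the components of each layer below $G_0$. A state consists of a branch $v_0,\dots,v_j$ from a root to a leaf and, for each $l\in[1,j]$, a subset $S_l$ of the family of $v_l$ with $v_l\in S_l$. By Lemma 17, there are at most $n\cdot k!\cdot2^{n(2k+1)}$ states. The initial state is any state with $v_0=r_0$.

On a letter $a$, let $i$ be greatest such that $a$ is readable from $v_i$. Emit the priority $d-i$, and replace the vertices and sets up to depth $i$ by their $a$-successors. If $v_i\cdot a$ is a leaf, the new branch ends there. Otherwise, define the new set at depth $i+1$ as follows.

- If $i<j$ and $S_{i+1}\cdot a$ is nonempty, take that set.
- Otherwise, *reset* the set to a whole family of children of $v_i\cdot a$. Take this family in the first component, cyclically after that of $v_{i+1}$, that contains such children. If $i=j$, take any such component.

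Choose the new $v_{i+1}$ in this set, and complete the state in an arbitrary fixed way.

**Correctness.** Let $d-i$ be the highest priority emitted infinitely often on $w$. Eventually $v_i$ follows a thread $\theta$ of $w$. Suppose that a suffix of $\theta$ lifts to a component $C$ of the next layer. From some time on, $v_i$ then always has a child in $C$.

After that time, each emission of $d-i$ either resets $S_{i+1}$ or strictly decreases its size. All other steps keep the set in its component and do not increase its size. So there are infinitely many resets.

These resets advance through the cyclic order and cannot skip $C$. One of them therefore selects the family in $C$, which contains the current vertex of the lift. From then on $S_{i+1}\cdot a$ is never empty, so there is no further reset, a contradiction.

Hence $\theta$ is maximal, and $d-i$ is even exactly when $w\in L(\mathcal H)=L(\mathcal A)$. ∎
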